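\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\setenumerate{label=\rm(\alph*)}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\LH}{\mathcal{H}}
\newcommand{\bb}{\mathrm{bb}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\restr}{\upharpoonright}
\newcommand{\concat}{{}^\smallfrown}
\newcommand{\eps}{\epsilon}
\newcommand{\TI}{T_{\mathrm{I}}}
\newcommand{\TII}{T_{\mathrm{II}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{nonumthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{ques}{Question}

\title{A short proof of the local Rosendal dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

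\begin{abstract}
We give a short, self-contained proof of Smythe's local form of Rosendal's
dichotomy for analytic sets of block sequences. Combinatorial forcing is
replaced by a single recursion of length $\omega_1$, which raises ordinal
counters on the nodes of a countable tree. The strategies of both players are
read off from the counters. The same recursion proves the approximate form of
the dichotomy in normed spaces.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Block sequences in a vector space do not, in general, obey a pigeonhole
principle, so their Ramsey theory is expressed through games. This idea is due
to Gowers \cite{Gowers}, who worked in Banach spaces. For a space $E$ of
countably infinite dimension over a countable field, it takes the following
form, in which $F[Y]$ is the infinite asymptotic game and $G[Y]$ is the Gowers
game.

\begin{nonumthm}[Rosendal \cite{Rosendal}]
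Every analytic set $\A$ of block sequences in $E$ admits a block sequence $Y$
for which I can play into $\A^c$ in $F[Y]$, or II can play into $\A$ in $G[Y]$.
\end{nonumthm}

Smythe showed that $Y$ can be found inside a prescribed family, as Mathias
\cite{Mathias} had done for Silver's theorem \cite{Silver}. Our purpose is to
give a simpler proof of this result, which contains Rosendal's as the case of
the family of all block sequences.

\begin{thm}[Smythe, Theorem 1.1 in \cite{Smythe}]\label{thm:main}
Suppose that $\LH$ is a $(p^+)$-family of block sequences in $E$, that
$X\in\LH$, and that $\A$ is an analytic set of block sequences. Then some
$Y\in\LH\restr X$ satisfies one of the following:
\begin{enumerate}[label=\rm(\roman*)]
\item I has a strategy in $F[Y]$ for playing into $\A^c$;
\item II has a strategy in $G[Y]$ for playing into $\A$.
\end{enumerate}
\end{thm}

The proof in \cite{Smythe} localizes that of \cite{Rosendal} and has three
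levels. Open sets are handled first, by sorting positions into good, bad and
worse ones. Next comes a lemma on countable unions, which introduces acceptance
and rejection, applies the open case to the rejected positions, and merges
infinitely many strategies for I. Finally, that lemma is applied at every node
of a Souslin scheme, and infinitely many strategies for II are concatenated.
Each level needs its own diagonalizations. Miller's related dichotomy for
Hechler and Laver trees \cite{Miller} is proved along similar lines. Another
route to the non-local theorem goes through the Kastanas game: see de Rancourt
\cite{deRancourt}, who uses Borel determinacy, and Yung \cite{Yung}.

The proof given here has one level. We represent $\A$ by a countable tree and
put an ordinal counter on each node. At each of $\omega_1$ stages we visit one
node, shrink the current block sequence so as to decide one set of vectors, and
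accordingly either add $1$ to the counter of that node or leave it alone. For
the counters which eventually stop, their final values give I a strategy. For
the others, the stages at which they pass a fixed threshold give II a strategy.
There is no open case, no lemma on unions, and no appeal to determinacy.
Strategies play no part in the construction of $Y$, and none have to be
combined. The only outside fact we use is that analytic sets are projections of
closed sets.

The counters are borrowed from the theory of games on graphs. The ranking which
we obtain for I is a progress measure, in the sense studied by Klarlund and
Kozen \cite{KK}. Computing such a measure by repeated local increases is
Jurdzi\'nski's lifting algorithm for finite parity games \cite{Jurdzinski}, and
Gazda and Willemse \cite{GW} used the history of that algorithm to find a
strategy for the opposing player. Letting II attach a binary digit to each
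vector is a standard unfolding device; compare the unraveled game in
\cite{Rosendal}. What we contribute is to run the lifting transfinitely,
interleaved with a descent through $\LH$, so that it takes over the whole
Ramsey-theoretic argument.

The definitions concerning families are recalled in \S\ref{sec:families}, and
Theorem \ref{thm:main} is proved in \S\ref{sec:games}. In \S\ref{sec:normed},
which is not needed for the main theorem, we change one step of the recursion to
obtain the approximate dichotomy for normed spaces. In \S\ref{sec:questions} we
note the limits of the method.

\section{Families of block sequences}\label{sec:families}

Our terminology is that of \cite{Smythe}. The space $E$ has a fixed basis
$(e_n)$, and its scalar field is finite or countably infinite. All vectors are
understood to be non-zero, and $E$ also denotes the countable discrete set of
such vectors. With supports taken relative to $(e_n)$, we write $m<v$ when
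$m<\min\supp(v)$, and $v<w$ when $\max\supp(v)<w$. A \emph{block sequence} is a
$<$-increasing sequence of vectors. The infinite ones form a closed subset
$\bb^\infty(E)$ of $E^\N$, and $X,Y,Z$ always range over this set.

Let $\langle X\rangle$ be the set of non-zero vectors in the span of $X$, and let
$X/m$ be the tail of $X$ made up of the terms $x$ with $m<x$. Thus,
$\langle X/m\rangle=\{v\in\langle X\rangle:m<v\}$. We write $X\preceq Y$ if
$\langle X\rangle\subseteq\langle Y\rangle$, and $X\preceq^*Y$ if some tail of
$X$ is $\preceq Y$. Both relations are transitive, and $X\preceq^*X/m$ for all
$m$.

\begin{defn}
A \emph{family} is a non-empty set $\LH\subseteq\bb^\infty(E)$ such that
$X\in\LH$ and $X\preceq^*Y$ imply $Y\in\LH$. In particular, it contains the tails
of its members. Put $\LH\restr X=\{Y\in\LH:Y\preceq X\}$.
\begin{enumerate}
\item $\LH$ has the \emph{$(p)$-property} if every sequence
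$X_0\succeq X_1\succeq\cdots$ in $\LH$ has a $\preceq^*$-lower bound in $\LH$.
\item A set $D\subseteq E$ is \emph{$\LH$-dense below} $X\in\LH$ if each
$Y\in\LH\restr X$ has some $Z\preceq Y$ with $\langle Z\rangle\subseteq D$. The
family is \emph{full} if, for all such $D$ and $X$, some $Y\in\LH\restr X$ has
$\langle Y\rangle\subseteq D$.
\item A \emph{$(p^+)$-family} is a full family with the $(p)$-property.
\end{enumerate}
\end{defn}

Call $D\subseteq E$ \emph{asymptotic below} $Y$ if it meets $\langle Z\rangle$
for every $Z\preceq Y$. We will use the two hypotheses on $\LH$ in the following
form. For filters, part (a) is noted in \S3 of \cite{SmytheFilters}.

\begin{lemma}\label{lem:family}
Let $\LH$ be a $(p^+)$-family.
\begin{enumerate}
\item Given $X\in\LH$ and $D\subseteq E$, there is a $Y\in\LH\restr X$ such that
either $D$ is asymptotic below $Y$ or $\langle Y\rangle\cap D=\emptyset$.
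\item Every $\preceq^*$-decreasing sequence in $\LH$ of countable limit length
has a $\preceq^*$-lower bound in $\LH$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $D$ is asymptotic below no $Y\in\LH\restr X$, then $E\setminus D$ is
$\LH$-dense below $X$, and fullness applies.

(b) Pass to a cofinal subsequence of length $\omega$. Replace its terms, one
after another, by tails so as to make it $\preceq$-decreasing, and apply the
$(p)$-property.
\end{proof}

\section{Games, counters and the local dichotomy}\label{sec:games}

In each round of the \emph{infinite asymptotic game} $F[Y]$, player I names an
$m\in\N$ and II answers with a vector in $\langle Y/m\rangle$. In each round of
the \emph{Gowers game} $G[Y]$, player I names a $Z\preceq Y$ and II answers with
a vector in $\langle Z\rangle$. In both games II's vectors must form a block
sequence, which is the \emph{outcome}. A strategy \emph{plays into} a set if all
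of its outcomes belong to that set.

A \emph{tree} will be a non-empty set of finite sequences of pairs
$(v,i)\in E\times\{0,1\}$ which is closed under initial segments. Trees are
therefore countable. A node or infinite branch \emph{lies over} the sequence of
its vectors, so at most $2^n$ nodes lie over a given sequence of length $n$. A
branch is \emph{accepting} if infinitely many of its digits are $1$. We begin
with a standard representation of analytic sets.

\begin{lemma}\label{lem:tree}
If $\A\subseteq E^\N$ is analytic, there is a tree $T$ such that a sequence is in
$\A$ if and only if some accepting branch of $T$ lies over it.
\end{lemma}

\begin{proof}
Write $\A$ as the projection of a closed set $C\subseteq E^\N\times\N^\N$
(see \S14.A of \cite{Kechris}). Code $a\in\N^\N$ by the binary sequence
$c(a)=0^{a_0}1\,0^{a_1}1\cdots$. Let $T$ consist of the empty sequence and the
finite initial segments of the sequences $((v_k,c(a)_k))_{k\in\N}$, for
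$((v_k),a)\in C$. An accepting branch then lies over each element of $\A$.
Conversely, if an accepting branch lies over $(v_k)$, its digits form $c(a)$ for
some $a$. Each initial segment of $a$ is determined by an initial segment of
$c(a)$, so $((v_k),a)$ is a limit of points of $C$, and belongs to $C$.
\end{proof}

The next lemma is the heart of the proof. The counter at a node $p$ should be
thought of as an ordinal estimate of how many $1$'s player II can collect from
$p$ onwards. We raise it whenever she can force a move showing that the estimate
is too low.

\begin{lemma}\label{lem:ranks}
Let $\LH$ be a $(p^+)$-family, $X\in\LH$, and $T$ a tree. There are
$Y\in\LH\restr X$, a partition $T=\TI\cup\TII$, and a map $\rho:T\to\omega_1$
with the following properties.
\begin{enumerate}
\item For each $p\in\TI$ there is an $m_p\in\N$ such that, whenever
$v\in\langle Y/m_p\rangle$ and $q=p\concat(v,i)\in T$, we have $q\in\TI$ and
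$\rho(q)+i\leq\rho(p)$.
\item For each $p\in\TII$ and $Z\preceq Y$ there is a $q=p\concat(v,i)\in\TII$
with $v\in\langle Z\rangle$, such that $i=1$ or $\rho(q)<\rho(p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
List the nodes of $T$ as $(p_\alpha)_{\alpha<\omega_1}$, each appearing
uncountably often. We build a $\preceq^*$-decreasing sequence
$(Y_\alpha)_{\alpha<\omega_1}$ in $\LH$, and decide at each stage $\alpha$ whether
to \emph{raise} $p_\alpha$. The \emph{counter} $r_\alpha(p)$ is the order type of
the set of stages before $\alpha$ at which $p$ was raised.

Put $Y_0=X$, and obtain $Y_\alpha$ for limit $\alpha$ from Lemma
\ref{lem:family}(b). At stage $\alpha$, with $Y_\alpha$ given, let
\[
D_\alpha=\{v:\text{for some $i$, the node } q=p_\alpha\concat(v,i)
\text{ is in $T$ and } r_\alpha(q)+i>r_\alpha(p_\alpha)\}.
\]
Choose $Y_{\alpha+1}\in\LH\restr Y_\alpha$ by applying Lemma \ref{lem:family}(a)
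to $D_\alpha$. If $D_\alpha$ is asymptotic below $Y_{\alpha+1}$, raise $p_\alpha$.
Otherwise do nothing, and note that
$\langle Y_{\alpha+1}\rangle\cap D_\alpha=\emptyset$. This completes the
recursion.

Let $\TI$ be the set of nodes raised only countably often, and
$\TII=T\setminus\TI$. For $p\in\TI$, let $\rho(p)$ be the final value of its
counter. As $T$ is countable, we may fix $\gamma<\omega_1$ strictly above all of
these values. For $p\in\TII$, let $\rho(p)$ be the stage at which its counter is
raised from $\gamma$ to $\gamma+1$. Thus,
\begin{equation}\label{eq:threshold}
r_\alpha(q)>\gamma\iff\rho(q)<\alpha\qquad\text{for all $q\in\TII$ and
$\alpha<\omega_1$.}
\end{equation}
Take $\xi<\omega_1$ strictly above every stage at which a node of $\TI$ is
raised, and strictly above $\rho(q)$ for every $q\in\TII$. Then take
$\eta<\omega_1$ so that each node is $p_\alpha$ for some $\alpha\in[\xi,\eta)$.
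Let $Y$ be a tail of $Y_\eta$ with $Y\preceq X$. We have $Y\in\LH$, and
$Y\preceq^*Y_{\alpha+1}$ for all $\alpha<\eta$.

To verify (a), let $p\in\TI$. Pick $\alpha\in[\xi,\eta)$ with $p_\alpha=p$, and
$m_p$ with $Y/m_p\preceq Y_{\alpha+1}$. Since $p$ is not raised at stage $\alpha$,
the set $\langle Y/m_p\rangle$ misses $D_\alpha$. Hence, if
$v\in\langle Y/m_p\rangle$ and $q=p\concat(v,i)\in T$, then
\[
r_\alpha(q)+i\leq r_\alpha(p)=\rho(p)<\gamma.
\]
By \eqref{eq:threshold} and the choice of $\xi$, all counters in $\TII$ exceed
$\gamma$ at stage $\alpha$. So $q\in\TI$, and therefore $r_\alpha(q)=\rho(q)$.

To verify (b), let $p\in\TII$, $Z\preceq Y$, and $\alpha=\rho(p)$. Then
$p_\alpha=p$, $r_\alpha(p)=\gamma$, and $D_\alpha$ is asymptotic below
$Y_{\alpha+1}$. Some tail of $Z$ is $\preceq Y_{\alpha+1}$, so $\langle Z\rangle$
meets $D_\alpha$. That is, there is a $q=p\concat(v,i)\in T$ with
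$v\in\langle Z\rangle$ and
\[
r_\alpha(q)+i>\gamma.
\]
It follows that $r_\alpha(q)\geq\gamma$, so $q\in\TII$. If $i=0$, then
$r_\alpha(q)>\gamma$, and \eqref{eq:threshold} gives $\rho(q)<\alpha=\rho(p)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $T$ from Lemma \ref{lem:tree}, and then $Y$, $\TI$, $\TII$ and $\rho$ from
Lemma \ref{lem:ranks}.

Suppose that the root of $T$ is in $\TI$. In $F[Y]$, let I always play a number
which is at least $m_p$ for each of the finitely many $p\in\TI$ lying over II's
moves so far. Consider any branch of $T$ lying over the outcome. By (a) and
induction, all of its nodes are in $\TI$, and along it $\rho$ never increases and
drops at every digit $1$. The branch is therefore not accepting. So the outcome
is in $\A^c$, and (i) holds.

Suppose instead that the root is in $\TII$. In $G[Y]$, player II keeps a node
$p\in\TII$ lying over her moves so far, beginning with the root. When I plays
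$Z$, she applies (b) to $p$ and a tail of $Z$ above her previous moves. She plays
the resulting $v$ and replaces $p$ by $q$. Her nodes form a branch lying over the
outcome. Along it $\rho$ drops at every digit $0$, so the digits are not
eventually $0$ and the branch is accepting. So the outcome is in $\A$, and (ii)
holds.
\end{proof}

The same $Y$ works for the games $F[\vec{x},Y]$ and $G[\vec{x},Y]$, in which play
starts from a finite block sequence $\vec{x}$, for all $\vec{x}$ at once. If some
node over $\vec{x}$ is in $\TII$, then II starts her strategy from that node. If
none is, the argument for I applies from level $|\vec{x}|$ on. In the language of
\cite{Smythe}, analytic sets are $\LH$-strategically Ramsey.

\section{Normed spaces}\label{sec:normed}

Suppose now that the scalars form a countable subfield of $\C$, and that $E$
carries a norm with values in that field. In this section all vectors have norm
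$1$. This applies to the terms of block sequences, to the members of $E$ and
$\langle X\rangle$, and to the moves in the games. For $D\subseteq E$ and
$\eps>0$, let $D_\eps$ be the set of vectors within distance $\eps$ of some member
of $D$. For a sequence $\Delta=(\delta_k)$ of positive reals, let $\A_\Delta$ be
the set of block sequences $(w_k)$ for which some $(v_k)\in\A$ has
$\|v_k-w_k\|\leq\delta_k$ for all $k$.

Following \cite{Smythe}, a family $\LH$ is \emph{almost full} if, whenever $D$ is
$\LH$-dense below $X\in\LH$ and $\eps>0$, some $Y\in\LH\restr X$ has
$\langle Y\rangle\subseteq D_\eps$. A \emph{$(p^*)$-family} is an almost full
family with the $(p)$-property. In \cite{Smythe}, passing to these families
requires all three levels of the argument to be done again. Here only the
successor step of the recursion changes.

\begin{thm}[cf.~Theorem 8.9 in \cite{Smythe}]\label{thm:normed}
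Let $\LH$ be a $(p^*)$-family, $X\in\LH$, $\A$ an analytic set of block
sequences, and $\Delta$ as above. There is a $Y\in\LH\restr X$ such that, for
every finite block sequence $\vec{x}$, either
\begin{enumerate}[label=\rm(\roman*)]
\item I has a strategy in $F[\vec{x},Y]$ for playing into $\A^c$, or
\item II has a strategy in $G[\vec{x},Y]$ for playing into $\A_\Delta$.
\end{enumerate}
\end{thm}

\begin{proof}
We first show that, given $X'\in\LH$, $D\subseteq E$ and $\eps>0$, there is a
$Y'\in\LH\restr X'$ such that $D_\eps$ is asymptotic below $Y'$ or
$\langle Y'\rangle\cap D=\emptyset$. If the first alternative never occurs, then
$B=E\setminus D_\eps$ is $\LH$-dense below $X'$. So some $Y'\in\LH\restr X'$ has
$\langle Y'\rangle\subseteq B_\eps$, and $B_\eps$ is disjoint from $D$.

Run the recursion of Lemma \ref{lem:ranks} with this statement in place of Lemma
\ref{lem:family}(a). At stage $\alpha$, use $\eps=\delta_{|p_\alpha|}$, and raise
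$p_\alpha$ when $(D_\alpha)_\eps$ is asymptotic below $Y_{\alpha+1}$. Property (a)
and the strategy for I are unaffected. In (b), the conclusion
$v\in\langle Z\rangle$ becomes $\|v-w\|\leq\delta_{|p|}$ for some
$w\in\langle Z\rangle$. Player II now plays $w$, while extending her node by
$(v,i)$. As before, her branch is accepting, so it lies over a member of $\A$,
and the outcome is in $\A_\Delta$.
\end{proof}

The statement in \cite{Smythe} has $(\A_{\Delta/2})^c$ in (i). It follows on
applying Theorem \ref{thm:normed} to the analytic set $\A_{\Delta/2}$ and the
sequence $\Delta/2$.

\section{Further questions}\label{sec:questions}

Our recursion passes through limit stages by means of the $(p)$-property, exactly
as that property is assumed in Theorem \ref{thm:main}. It does not directly
recover the side remark in \S2 of \cite{Smythe} that a weaker diagonalization
property would suffice. It also depends on $T$ being countable, so it does not
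reach the extensions to $\mathbf{L}(\R)$ proved in \cite{Smythe} from large
cardinals.

\begin{ques}
Is there a version of Lemma \ref{lem:ranks} for homogeneous trees which yields
the local dichotomy for sets in $\mathbf{L}(\R)$?
\end{ques}

\end{document}
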